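\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sS}{\mathcal S}
\newcommand{\sH}{\mathcal H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\K}{\mathsf K}
\newcommand{\sfC}{\mathsf C}
\newcommand{\bo}{\mathbf 0}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ro}{\operatorname{ro}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

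\title[Canonical bases from words]{Canonical bases for $\U(\gl_{m|n})$\\ from words in tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Gu identified the realisation bases of the $\pm$-parts of the quantum supergroup $\U(\gl_{m|n})$ with PBW bases, constructed the associated canonical bases, and related them to the canonical bases of quantum Schur superalgebras. We give a short proof of these results by following the letters of a word in tensor space. It uses no multiplication formulas, no realisation theorem, and no commutation formulas for quantum root vectors.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig basis of a Hecke algebra \cite{KL} and Lusztig's canonical basis of a quantum group of finite type \cite{L} come from the same recipe. One finds an integral basis on which the bar involution is unitriangular, and corrects each of its elements by lower terms. The correction is formal. The work lies in proving integrality and triangularity.

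For the quantum supergroup $\U=\U(\gl_{m|n})$ this has been done in two ways. Clark, Hill and Wang \cite{CHW} embed the positive part in a quantum shuffle superalgebra and develop a theory of Lyndon words there; for $n=1$, Clark \cite{C} later connected their basis with crystals and braid operators. Du and Gu \cite{DG2} start from their realisation \cite{DG1} of $\U$ inside a product of quantum Schur superalgebras, modelled on \cite{BLM}. It provides elements $A(\bo)$ indexed by matrices, and their main results are as follows.
\begin{enumerate}
\item[(a)] For strictly upper triangular $A$, the element $A(\bo)$ is a PBW monomial $\E_A$, and these elements form a basis of the integral form $U^+_\sZ$ \cite[Ths.~4.2, 4.5]{DG2}.
\item[(b)] $U_\sZ^+$ and $U_\sZ^-$ have canonical bases relative to the $A(\bo)$, the bar involution and the partial order of \cite{BLM} \cite[Th.~5.2]{DG2}.
\item[(c)] In a quantum Schur superalgebra, each element of these bases becomes an explicit signed sum of canonical basis elements of Du and Rui \cite[Th.~5.4]{DG2}.
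\end{enumerate}
Their proof uses the multiplication formulas, the triangular relation and the realisation theorem of \cite{DG1}, further formulas for divided powers, and an induction comparing the two bases. Shorter routes to the multiplication formulas were found by Du, Gu and Zhou \cite{DGZ} and by Du and Zhou \cite{DZ}.

Here we prove (a)--(c), for all $m$ and $n$, without these tools. The key observation is Lemma~\ref{root}: if no letter strictly between $i$ and $j$ stands to the right of a $j$ in a word, then the root vector $\E_{i,j}$ acts on that word as a simple root vector would, changing one $j$ into $i$. When $\E_A$ is applied to a weakly increasing word, this condition holds at every step. The equality $\E_A=A(\bo)$ can then be read off (Theorem~\ref{PBW}). It follows that each PBW coordinate of an element of the positive part is, up to a unit, the coefficient of a single word. Integrality of the coordinates is then automatic, and triangularity becomes a count of letters (Proposition~\ref{tri}). Statements (b) and (c) are Theorems~\ref{CB} and~\ref{limit}.

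Apart from definitions, we quote only the commuting actions of $\U$ and the Hecke algebra on tensor space, and the fact that ordered monomials span the enveloping algebra of a Lie superalgebra. The quantum PBW theorem is not assumed. The bar involution of \cite{DR} enters only in (c), where it is needed for the statement.

The closest earlier method is that of \cite{DZ}, which replaces Hecke algebra calculations by the coproduct, though it still proceeds through formulas for a generator acting on a general basis element. For $n=0$, the relation of PBW and canonical bases to $q$-Schur algebras is treated by Green \cite{G} and by Du and Parshall \cite{DP}. Lemma~\ref{root} reflects the familiar triangular shape of the coproduct of a root vector. Our monomials are those of \cite{BLM,DG2}, and the passage from monomials to a canonical basis is standard; see \cite{CX}.

One sign in the arXiv version of \cite{DG2}, whose numbering we follow, needs correction. Remark~5.1(2) there says that the anti-involution exchanging the $\pm$-parts sends $A(\bo)$ to $A^t(\bo)$. This holds up to a sign, which can be $-1$ when $m,n\ge2$ (Proposition~\ref{minus} and Example~\ref{ex22}). The two descriptions of the negative canonical basis in \cite[Th.~5.2]{DG2} therefore agree up to these signs, and we obtain both. We do not revisit the applications in \cite[\S7]{DG2}, which combine (c) with the cell theory of \cite{DR}.

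The plan is as follows. In \S2 we describe quantum Schur superalgebras in terms of words, and in \S3 we compute with root vectors. The PBW basis and the triangular relation are treated in \S4, and the canonical bases in \S5. Two examples are given in \S6.

Throughout, $m,n\ge0$ and $N=m+n>0$. The \emph{letters} are $1,\dots,N$. A letter $a$ has parity $\hat a=0$ if $a\le m$ and $\hat a=1$ otherwise. For an indeterminate $v$, put
\[
v_a=v^{(-1)^{\hat a}},\qquad \sZ=\mathbb Z[v,v^{-1}],\qquad \sZ^-=v^{-1}\mathbb Z[v^{-1}],\qquad [k]=\frac{v^k-v^{-k}}{v-v^{-1}}.
\]
We write $[k]^!=[1]\cdots[k]$ and $X^{(k)}=X^k/[k]^!$.

\section{Quantum Schur superalgebras and words}

Let $V$ be the free $\sZ$-module on the letters, so that the words of length $r$ form a basis of $V^{\otimes r}$. Write $\langle z,w\rangle$ for the coefficient of the word $w$ in $z$. The Hecke algebra $\sH$ of $\fS_r$, with basis $H_x=v^{-l(x)}T_x$, acts on $V^{\otimes r}$ on the right. Its generator $H_p$ acts on the letters $ab$ in positions $p,p+1$ by
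\begin{equation}\label{hecke}
ab\longmapsto
\begin{cases}
(-1)^{\hat a\hat b}\,ba,& a<b,\\
(-1)^{\hat a}v_a\,aa,& a=b,\\
(-1)^{\hat a\hat b}\,ba+(v-v^{-1})\,ab,& a>b.
\end{cases}
\end{equation}
This is the action of \cite[\S1]{DG1}: our word $w$ is $v^{-\inv(w)}$ times the basis tensor used there, where $\inv$ counts inversions. The \emph{quantum Schur superalgebra} is $\sS(m|n,r)=\operatorname{End}_\sH(V^{\otimes r})$. We put $\mathbf S(m|n,r)=\mathbb Q(v)\otimes_\sZ\sS(m|n,r)$.

For $\mu\in\mathbb N^N$ with sum $|\mu|=r$, let $w_\mu=1^{\mu_1}2^{\mu_2}\cdots N^{\mu_N}$. These words generate $V^{\otimes r}$ over $\sH$. Once $\mu$ is fixed, \emph{block $j$} means the set of positions occupied by $j$ in $w_\mu$. The \emph{matrix} of a word is $B=(b_{i,j})$, where $b_{i,j}$ is the number of letters $i$ in block $j$. Its vector of column sums is $\co(B)=\mu$. Let $w_B$ be the word with matrix $B$ that is weakly increasing on each block. If $\lambda=\ro(B)$ is the vector of row sums, then $B$ labels a double coset in $\fS_\lambda\backslash\fS_r/\fS_\mu$. The shortest element $d_B$ of this coset carries $w_\lambda$ to $w_B$, and $d_{B^t}=d_B^{-1}$.

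Let $M(m|n)$ be the set of $N\times N$ matrices over $\mathbb N$ with $b_{i,j}\le1$ whenever $\hat i\ne\hat j$. Let $M(m|n,r)$ consist of those with entry sum $r$, and $M^+$ (resp.\ $M^-$) of the strictly upper (resp.\ lower) triangular ones. Put
\begin{equation}\label{stat}
\kappa(B)=\sum_i\sum_{l<j}(-1)^{\hat i}\,b_{i,l}b_{i,j},\qquad
\bar B=\sum_{\substack{i\le m<k\\ m<l<j}}b_{i,j}b_{k,l},\qquad
\sgn(B)=(-1)^{\bar B}.
\end{equation}
For $B\in M(m|n,r)$ with $\co(B)=\mu$, the standard element $[B]\in\sS(m|n,r)$ kills $w_\lambda$ for $\lambda\ne\mu$, and
\[
[B]\,w_\mu=v^{-\kappa(B)}\sum_x v^{l(x_0)}(-v)^{-l(x_1)}\,w_BH_x .
\]
Here $x=x_0x_1$ runs over the shortest right coset representatives of the stabiliser of $w_B$ in $\fS_\mu$, with $x_0$ acting on the first $m$ blocks and $x_1$ on the others. This is the element $\xi_B$ of \cite{DG1,DG2}, whose normalising exponent $d(B)$ equals $\kappa(B)+\inv(w_B)$. Each $w_BH_x$ is, up to sign, the word $w_Bx$, which has matrix $B$. Hence
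\begin{equation}\label{dual}
\langle [B]\,w_{\co(B')},w_{B'}\rangle=\delta_{B,B'}\,v^{-\kappa(B)} .
\end{equation}
In particular the $[B]$ are linearly independent. The next lemma is a form of the standard basis theorem of \cite{DR}.

\begin{lemma}\label{coord}
Every $f\in\mathbf S(m|n,r)$ satisfies
\[
f=\sum_{B\in M(m|n,r)}v^{\kappa(B)}\langle f w_{\co(B)},w_B\rangle\,[B].
\]
\end{lemma}

\begin{proof}
Subtracting the right side and using \eqref{dual}, we may assume that all the displayed coefficients vanish. Let $z=fw_\mu$. If $p,p+1$ lie in block $j$, then $zH_p=(-1)^{\hat j}v_jz$. Comparing the coefficients of a word with letters $a\le b$ in these positions gives
\[
\langle z,xbay\rangle=\pm v_j\langle z,xaby\rangle\quad(a<b),\qquad
\langle z,xaay\rangle=0\quad(\hat a\ne\hat j).
\]
By the second equation, $\langle z,w_B\rangle$ also vanishes for $B\notin M(m|n)$. By the first, $z=0$. As $\mu$ was arbitrary, $f=0$.
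\end{proof}

For $A\in M^+\cup M^-$ and $\mu\ge\co(A)$ (entrywise), let $A_\mu=A+\diag(\mu-\co(A))$. The elements of the \emph{realisation basis} that concern us are
\begin{equation}\label{A0}
A(\bo)=\big(A(\bo,r)\big)_{r\ge0},\qquad
A(\bo,r)=\sum_{\mu\ge\co(A),\ |\mu|=r}\sgn(A_\mu)\,[A_\mu].
\end{equation}
They are linearly independent in $\prod_r\mathbf S(m|n,r)$, since the $[B]$ are.

\section{The action of root vectors on words}

The $\mathbb Q(v)$-superalgebra $\U$ has generators $\K_a^{\pm1}$ $(1\le a\le N)$ and $\E_h,\F_h$ $(1\le h<N)$, of which only $\E_m$ and $\F_m$ are odd; see \cite{Z} or \cite[Def.~4.1]{DG2}. Its positive root vectors are
\[
\E_{i,i+1}=\E_i,\qquad \E_{i,j}=\E_i\E_{i+1,j}-v_{i+1}^{-1}\E_{i+1,j}\E_i\quad(j>i+1).
\]
The defining relations among the $\E_h$, imposed whenever the indices make sense, are
\begin{equation}\label{serre}
\begin{gathered}
\E_h\E_k=\E_k\E_h\quad(|h-k|>1),\qquad \E_m^2=0,\\
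\E_h^2\E_k-[2]\E_h\E_k\E_h+\E_k\E_h^2=0\quad(h\ne m,\ |h-k|=1),\\
\E_m\E_{m-1,m+2}+\E_{m-1,m+2}\E_m=0.
\end{gathered}
\end{equation}
Let $\U^+$ be the subalgebra generated by the $\E_h$, and $U^+_\sZ$ the $\sZ$-subalgebra generated by the $\E_h^{(a)}$. The linear anti-involution $\tau$ of $\U$ exchanges $\E_h$ with $\F_h$ and fixes $\K_a$, and $U_\sZ^-=\tau(U_\sZ^+)$. The bar involution is the ring automorphism that fixes $\E_h,\F_h$ and inverts $v,\K_a$. It commutes with $\tau$.

For a word $x$, let $|x|_a$ be the number of letters $a$ in $x$, and $\hat x$ the number of odd letters. For $i<j$ define
\[
\chi_{i,j}(x)=(-1)^{(\hat i+\hat j)\hat x}\,v_i^{-|x|_i}v_j^{|x|_j},\qquad
D_{i,j}w=\sum_{w=xjy}\chi_{i,j}(x)\;xiy .
\]
Clearly
\begin{equation}\label{chi}
\chi_{i,j}(xy)=\chi_{i,j}(x)\chi_{i,j}(y),\qquad \chi_{i,k}(x)\chi_{k,j}(x)=\chi_{i,j}(x).
\end{equation}
We form tensor powers of the natural representation using the coproduct
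\[
\E_h\mapsto\E_h\otimes1+\K_h^{-1}\K_{h+1}\otimes\E_h,\quad
\F_h\mapsto\F_h\otimes\K_h\K_{h+1}^{-1}+1\otimes\F_h,\quad
\K_a\mapsto\K_a\otimes\K_a.
\]
Thus $\K_aw=v_a^{|w|_a}w$ and
\begin{equation}\label{action}
\E_hw=D_{h,h+1}w,\qquad
\F_hw=\sum_{w=xhy}(-1)^{\delta_{h,m}\hat x}\,v_h^{|y|_h}v_{h+1}^{-|y|_{h+1}}\;x(h+1)y .
\end{equation}
This action commutes with that of $\sH$ (see \cite{M}; in our conventions it is a direct check on words of length two). So we have homomorphisms $\eta_r:\U\to\mathbf S(m|n,r)$, and we put $\eta=(\eta_r)_{r\ge0}$.

\begin{lemma}\label{power}
Let $i<j$ and $a\ge0$, with $a\le1$ if $\hat i\ne\hat j$. Then
\[
D_{i,j}^{(a)}w=\sum_S\Big(\prod_{p\in S}\chi_{i,j}(x_{p,S})\Big)\,w^S .
\]
Here $S$ runs over the sets of $a$ positions at which $w$ has the letter $j$, the word $w^S$ is obtained by changing these letters to $i$, and $x_{p,S}$ is the subword of $w$ in the positions to the left of $p$ and outside $S$.
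\end{lemma}

\begin{proof}
For $a\le1$ this is the definition. Otherwise $\hat i=\hat j$, so $\chi_{i,j}(i)=v_i^{-1}$ and $\chi_{i,j}(j)=v_i$. In $D_{i,j}^aw$ the positions of $S$ may be changed in any order. Besides the displayed product, each pair $p'<p$ in $S$ contributes $v_i^{-1}$ if $p'$ is changed first, and $v_i$ otherwise. Summing over all orders gives $\sum_{\pi\in\fS_a}v_i^{2l(\pi)-\binom a2}=[a]^!$.
\end{proof}

\begin{lemma}\label{root}
Suppose that no letter strictly between $i$ and $j$ stands anywhere to the right of a letter $j$ in $w$. Then $\E_{i,j}w=D_{i,j}w$.
\end{lemma}

\begin{proof}
We use induction on $j-i$, starting from \eqref{action}. Let $k=i+1<j$. The word $w$ and the words in $D_{i,k}w$ satisfy the hypothesis for the pair $(k,j)$, so
\[
\E_{i,j}w=D_{i,k}D_{k,j}w-v_k^{-1}D_{k,j}D_{i,k}w .
\]
By \eqref{chi}, the terms of the first product in which one position changes twice, $j\to k\to i$, add up to $D_{i,j}w$. Every other term of either product changes one $k$ and one $j$ of $w$. By hypothesis the $k$ is on the left, say $w=xkyjz$. The total coefficient of the resulting word $xiykz$ is
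\[
\chi_{i,k}(x)\,\chi_{k,j}(xy)\,\big(\chi_{k,j}(k)-v_k^{-1}\chi_{k,j}(i)\big).
\]
Since $\hat i\le\hat k\le\hat j$, we have $\chi_{k,j}(k)=v_k^{-1}$ and $\chi_{k,j}(i)=1$. So this coefficient is zero.
\end{proof}

\section{The PBW basis and its realisation}

For $A=(a_{i,j})\in M^+$ define
\[
\E_A=\prod_{i<j}\E_{i,j}^{(a_{i,j})},\qquad
\fm_A=\prod_{i<j}\big(\E_i^{(a_{i,j})}\E_{i+1}^{(a_{i,j})}\cdots\E_{j-1}^{(a_{i,j})}\big).
\]
Both products are ordered as in \cite{DG2}. Read from right to left, that is, in the order in which they act, the factors are indexed by
\[
(1,2);\quad(1,3),(2,3);\quad(1,4),(2,4),(3,4);\quad\dots
\]

\begin{theorem}\label{PBW}
For every $A\in M^+$ we have $\eta(\E_A)=A(\bo)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{coord} and \eqref{A0}, it suffices to show, for $\mu=\co(B)$, that
\begin{equation}\label{key}
\langle\E_Aw_\mu,w_B\rangle=
\begin{cases}\sgn(B)\,v^{-\kappa(B)},&\text{if $\mu\ge\co(A)$ and $B=A_\mu$},\\ 0,&\text{otherwise.}\end{cases}
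\end{equation}
Apply the factors of $\E_A$ to $w_\mu$ in turn. We claim that, when the factor $(i,j)$ is reached, every word present has the following form: the blocks before block $j$ contain only letters $<j$, block $j$ contains only letters $j$ and letters $<i$, and the later blocks are untouched. This is true at the start. A word of this form satisfies the hypothesis of Lemma~\ref{root}, and still does after some letters $j$ are changed to $i$. So the factor acts as $D_{i,j}^{(a_{i,j})}$, changing $a_{i,j}$ letters $j$ of block $j$ into $i$. This proves the claim for the next factor.

It follows that $\E_Aw_\mu=0$ unless $\mu\ge\co(A)$, and that in this case all its words have matrix $B=A_\mu$. The word $w_B$ arises in exactly one way: each factor $(i,j)$ must change the leftmost $a_{i,j}$ letters $j$. For each of these positions, the word $x_{p,S}$ of Lemma~\ref{power} consists of the first $j-1$ blocks of $w_B$ followed by letters $<i$. It contains no $j$, and it contains $i$ exactly $\sum_{l<j}b_{i,l}$ times. If $i\le m<j$, its number of odd letters is $\sum_{k>m,\,m<l<j}b_{k,l}$. Multiplying the values $\chi_{i,j}(x_{p,S})$ and comparing with \eqref{stat} gives \eqref{key}.
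\end{proof}

To see that the $\E_A$ span $\U^+$ we need a dimension bound. It is well known, and we include a proof. Grade $\U^+$ by the number of occurrences of each generator.

\begin{lemma}\label{dim}
The dimension of $\U^+$ in any degree is at most the number of $A\in M^+$ for which $\E_A$ has that degree.
\end{lemma}

\begin{proof}
In each degree, the algebra presented by \eqref{serre} is the cokernel of a finite matrix with entries in $\sZ$. Its rank cannot increase at $v=1$, so it suffices to prove the bound there. At $v=1$ we obtain the enveloping algebra of the Lie superalgebra $\mathfrak n$ over $\mathbb Q$ with generators $e_h$ and relations
\[
[e_h,e_k]=0\quad(|h-k|\ne1),\qquad [e_h,[e_h,e_{h\pm1}]]=0,\qquad [e_h,e_{h-1,h+2}]=0,
\]
where $e_{i,i+1}=e_i$ and $e_{i,j}=[e_i,e_{i+1,j}]$. Indeed, for $h=m$ the second relation follows from $[e_m,e_m]=0$, and for $h\ne m$ the third follows from
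\[
0=(\operatorname{ad}e_h)^2[e_{h-1},e_{h+1}]=2\big[[e_h,e_{h-1}],[e_h,e_{h+1}]\big]=2[e_h,e_{h-1,h+2}].
\]
The first relation and the Jacobi identity give $e_{i,j}=[e_{i,k},e_{k,j}]$ for $i<k<j$. So, if $i\le h<j$, then $e_{i,j}$ is an iterated bracket of $e_{\max(i,h-1),\,\min(j,h+2)}$ with generators $e_k$, $|k-h|>1$. Hence $[e_h,e_{i,j}]=0$. For the other values of $h$, this bracket is $0$, $e_{i-1,j}$ or $\pm e_{i,j+1}$. Thus the $e_{i,j}$ span $\mathfrak n$. The enveloping algebra is therefore spanned by their ordered monomials with no repeated odd factor, and these are indexed by $M^+$.
\end{proof}

\begin{corollary}\label{gamma}
The $\E_A$, $A\in M^+$, form a basis of $\U^+$. The coefficient of $\E_B$ in $u\in\U^+$ is
\[
\gamma_B(u)=\sgn(B)\,v^{\kappa(B)}\langle u\,w_{\co(B)},w_B\rangle,
\]
and it lies in $\sZ$ if $u\in U_\sZ^+$.
\end{corollary}

\begin{proof}
By \eqref{key}, $\gamma_B(\E_A)=\delta_{A,B}$. So the $\E_A$ are independent, and they span by Lemma~\ref{dim}. By Lemma~\ref{power}, $U^+_\sZ$ preserves the $\sZ$-span of the words.
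\end{proof}

For $A\in M^+$ and $s<t$, put $\sigma_{s,t}(A)=\sum_{i\le s,\,j\ge t}a_{i,j}$. Write $B\preceq A$ if $\sigma_{s,t}(B)\le\sigma_{s,t}(A)$ for all $s<t$. This is the partial order of \cite{BLM}, and each $A$ has finitely many predecessors. Transposition carries it to the order $\preceq$ on $M^-$.

\begin{proposition}\label{tri}
For $A\in M^+$ we have $\fm_A\in\E_A+\sum_{B\prec A}\sZ\,\E_B$. Both $\{\E_A\}$ and $\{\fm_A\}$ are $\sZ$-bases of $U_\sZ^+$.
\end{proposition}

\begin{proof}
Let $B\in M^+$ and $\mu=\co(B)$, and expand $\fm_Aw_\mu$ by Lemma~\ref{power}. In each term, every divided power $\E_s^{(a)}$ selects $a$ positions and performs a \emph{step} $s+1\to s$ in each. Call the factors $(1,j),\dots,(j-1,j)$ of $\fm_A$ \emph{stage $j$}. This stage changes only letters $\le j$, so block $t$ is untouched before stage $t$.

Consider a term that ends in $w_B$, and let $s<t$. A position in a block $\ge t$ undergoes the step $s+1\to s$ once if its final letter is $\le s$, and never otherwise. From this and the definition of $\fm_A$,
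\begin{align*}
\sigma_{s,t}(B)&=\#\{\text{steps $s+1\to s$ made in blocks $\ge t$}\},\\
\sigma_{s,t}(A)&=\#\{\text{steps $s+1\to s$ made during stages $\ge t$}\}.
\end{align*}
The first set is contained in the second. Hence $\gamma_B(\fm_A)\ne0$ implies $B\preceq A$.

If $B=A$, the two sets are equal. Taking $t=j$ shows that every step of stage $j$ is made in a block $\ge j$, and so in block $j$. By induction on $i$, the factor $(i,j)$ finds only letters $j$ and letters $<i$ in this block. Its $j-i$ divided powers must therefore all select the same set $S$, and carry it from $j$ down to $i$. The words $x_{p,S}$ do not change meanwhile. So by \eqref{chi} the coefficient is that of $S$ in $D_{i,j}^{(a_{i,j})}$. Comparing with the proof of Theorem~\ref{PBW}, we get $\gamma_A(\fm_A)=\gamma_A(\E_A)=1$.

Corollary~\ref{gamma} now gives the first assertion, and then
\[
U_\sZ^+\subseteq\sum_A\sZ\,\E_A=\sum_A\sZ\,\fm_A\subseteq U_\sZ^+.\qedhere
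\]
\end{proof}

We pass to the negative part by taking adjoints. For $A\in M^+$ put
\[
\varepsilon_A=(-1)^{\sum_{i<k\le m<l<j}a_{i,j}a_{k,l}} .
\]

\begin{proposition}\label{minus}
For every $A\in M^+$ we have $\eta(\tau(\E_A))=\varepsilon_A\,A^t(\bo)$.
\end{proposition}

\begin{proof}
Define a symmetric bilinear form on words by $(w,w')=\delta_{w,w'}\prod_av_a^{\binom{|w|_a}{2}}$, and let $*$ denote the adjoint. By \eqref{hecke} each $H_p$ is self-adjoint, so $*$ preserves $\mathbf S(m|n,r)$. By \eqref{action}, $\F_h$ is adjoint to $\E_h$. Hence $\eta_r(\tau(\E_A))=A(\bo,r)^*$.

Let $B\in M(m|n,r)$, $\lambda=\ro(B)$ and $\mu=\co(B)$. By \eqref{hecke}, $w_\lambda H_{d_B}=(-1)^{o(B)}w_B$, where $o(B)$ counts the inversions of $w_B$ between odd letters. By Lemma~\ref{coord}, the coefficient of $[B]$ in $f$ is therefore
\[
(-1)^{o(B)}\cdot\prod_{i,j}v_i^{-\binom{b_{i,j}}2}\cdot(fw_\mu,\,w_\lambda H_{d_B}).
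\]
Replace $(B,f)$ by $(B^t,f^*)$. The middle factor is unchanged, since $b_{i,j}\le1$ when $v_i\ne v_j$. So is the last, since $(f^*w_\lambda,w_\mu H_{d_B^{-1}})=(w_\lambda H_{d_B},fw_\mu)$. Thus $[B]^*=(-1)^{o(B)+o(B^t)}[B^t]$.

Now let $B=A_\mu$. Then $\sgn(B^t)=1$. The numbers $o(B^t)$, $o(B)$ and $\bar B$ are the sums of $b_{i,j}b_{k,l}$ over $i<k\le l<j$ subject to $m<l$, to $m<i$, and to $i\le m<k$, respectively. So $o(B^t)-o(B)-\bar B$ is the same sum subject to $k\le m<l$. This gives $\sgn(B)[B]^*=\varepsilon_A[B^t]$, and we sum over $\mu$.
\end{proof}

Let $E_{i,j}$ denote a matrix unit. As special cases, $\eta(\E_h)=E_{h,h+1}(\bo)$ and $\eta(\F_h)=E_{h+1,h}(\bo)$, while $\eta_r(\K_a)=\sum_\mu v_a^{\mu_a}[\diag(\mu)]$. So $\eta$ is the map of \cite{DG1,DG2}. We have shown that it sends $U_\sZ^+$ (resp.\ $U_\sZ^-$) isomorphically onto the $\sZ$-span of the $A(\bo)$ with $A\in M^+$ (resp.\ $M^-$). From now on we identify each of these algebras with its image.

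\section{Canonical bases for the $\pm$-parts}

\begin{theorem}\label{CB}
Fix a sign $\pm$. For each $A\in M^\pm$ there is a unique $\sfC_A\in U_\sZ^\pm$ such that
\[
\overline{\sfC_A}=\sfC_A,\qquad \sfC_A-A(\bo)\in\sum_{B\in M^\pm,\ B\prec A}\sZ^-\,B(\bo).
\]
These elements form a $\sZ$-basis of $U_\sZ^\pm$. Moreover, $\tau(\sfC_A)=\varepsilon_A\sfC_{A^t}$ for $A\in M^+$.
\end{theorem}

\begin{proof}
Let $A\in M^+$, and suppose that $\sfC_B$ has been constructed for all $B\prec A$. By unitriangularity, these $\sfC_B$ and the corresponding $B(\bo)$ have the same span over $\mathbb Z[v^{-1}]$. By Theorem~\ref{PBW} and Proposition~\ref{tri}, $\fm_A=A(\bo)+\sum_{B\prec A}g_B\sfC_B$ with $g_B\in\sZ$. Choose bar-invariant $g'_B\in\sZ$ with $g_B-g_B'\in\sZ^-$. Since $\fm_A$ is bar-invariant,
\[
\sfC_A=\fm_A-\sum_{B\prec A}g'_B\,\sfC_B
\]
has the required properties. The difference of two solutions is a bar-invariant element of $\sum_{B\prec A}\sZ^-\sfC_B$, hence zero. The $\sfC_A$ form a basis by unitriangularity. Finally, $\tau$ commutes with the bar involution and sends $A(\bo)$ to $\varepsilon_AA^t(\bo)$. This gives the remaining assertions.
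\end{proof}

In particular, $\{\tau(\sfC_A)\}_{A\in M^+}$ is the canonical basis of $U^-_\sZ$ relative to the PBW basis $\{\tau(\E_A)\}_{A\in M^+}$.

We next recall the canonical basis of $\sS(m|n,r)$. Write $B'<B$ if the two matrices have the same row and column sums and $d_{B'}<d_B$ in the Bruhat order. By \cite[Th.~6.3]{DR}, the bar involution of $\sH$ induces a ring involution of $\sS(m|n,r)$ with
\[
\bar v=v^{-1},\qquad \overline{[B]}\in[B]+\sum_{B'<B}\sZ\,[B'].
\]
(The normalised basis used there is $\{[B]\}$ up to signs; see \cite[Rem.~4.3]{DG1}.) The canonical basis element $\Xi_B$ is the unique bar-invariant element of $[B]+\sum_{B'<B}\sZ^-[B']$. Put $1_\mu=[\diag(\mu)]$. The two \emph{Borel subsuperalgebras} of $\sS(m|n,r)$ are $\sum_\mu\eta_r(U_\sZ^\pm)1_\mu$.

\begin{theorem}\label{limit}
Fix a sign $\pm$ and $r\ge0$. For $A\in M^\pm$,
\[
\eta_r(\sfC_A)=\sum_{\mu\ge\co(A),\ |\mu|=r}\sgn(A_\mu)\,\Xi_{A_\mu}.
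\]
This is nonzero exactly when $A$ has entry sum at most $r$, and the nonzero images form a basis of $\eta_r(U_\sZ^\pm)$. The elements $\Xi_{A_\mu}=\sgn(A_\mu)\,\eta_r(\sfC_A)1_\mu$ form a basis of the corresponding Borel subsuperalgebra.
\end{theorem}

\begin{proof}
If $[B]$ occurs in $\eta_r(\E_h)$ or $\eta_r(\F_h)$, then $w_B$ is weakly increasing. So $d_B=1$, and $[B]$ is bar-invariant. Hence $\eta_r$ commutes with the bar involutions on $U_\sZ^\pm$, and the difference of the two sides of the formula is bar-invariant. By \eqref{A0} this difference lies in $\sum_B\sZ^-[B]=\sum_B\sZ^-\Xi_B$, so it is zero. The other assertions follow because the matrices $A_\mu$ are distinct and $\Xi_B1_\mu=\delta_{\mu,\co(B)}\Xi_B$.
\end{proof}

\section{Examples: $\gl_{2|1}$ and $\gl_{2|2}$}

Corollary~\ref{gamma} also computes PBW expansions, one coefficient at a time. The results below may be compared with \cite[\S6]{DG2}. Words are set in typewriter font.

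\begin{example}
For $\gl_{2|1}$ let $u=\E_1^{(a+1)}\E_2$. The matrices of this degree are $A=aE_{1,2}+E_{1,3}$ and $B=(a+1)E_{1,2}+E_{2,3}\prec A$. They have sign $1$, with $\kappa(A)=a$ and $\kappa(B)=0$. By Lemma~\ref{power},
\[
\langle u\cdot\mathtt 2^a\mathtt 3,\ \mathtt 1^{a+1}\rangle=v^{-a},\qquad
\langle u\cdot\mathtt 2^{a+1}\mathtt 3,\ \mathtt 1^{a+1}\mathtt 2\rangle=v^{-a-1}.
\]
Hence $u=A(\bo)+v^{-a-1}B(\bo)=\sfC_A$.
\end{example}

\begin{example}\label{ex22}
For $\gl_{2|2}$ let $A=E_{1,4}+E_{2,3}$, so that $\fm_A=\E_1\E_2\E_3\E_2$. The matrices $B$ of this degree all have $\sgn(B)=1$, and \eqref{action} gives:
\[
\begin{array}{l|c|c|c|c}
B&w_{\co(B)}&w_B&\langle\fm_Aw_{\co(B)},w_B\rangle&\kappa(B)\\ \hline
A&\mathtt{34}&\mathtt{21}&1&0\\
B_1=E_{1,3}+E_{2,4}&\mathtt{34}&\mathtt{12}&v^{-1}&0\\
B_2=E_{1,2}+E_{2,3}+E_{2,4}&\mathtt{234}&\mathtt{122}&v^{-3}&1\\
B_3=E_{1,3}+E_{2,3}+E_{3,4}&\mathtt{334}&\mathtt{123}&0&0
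\end{array}
\]
Thus $\sfC_A=\fm_A=A(\bo)+v^{-1}B_1(\bo)+v^{-2}B_2(\bo)$.

Here $\varepsilon_A=-1$, as one can also see directly. The element $\tau(\E_{1,4})$ sends $\mathtt{12}$ to $\mathtt{42}$. So $\tau(\E_A)=\F_2\,\tau(\E_{1,4})$ sends $\mathtt{12}$ to $-\mathtt{43}$, whereas $A^t(\bo)$ sends it to $\mathtt{43}$.
\end{example}

\end{document}
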